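\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\ROrd}{ROrd}
\DeclareMathOperator{\St}{St}
\newtheorem*{thmn}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
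\numberwithin{equation}{subsection}

\begin{document}
\title{Companion forms and the homology of Serre weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rbar$ be an ordinary automorphic mod $p$ Galois representation for a
definite unitary group of any rank. Suppose that $p$ splits completely and that
$\rbar$ is locally a sum of characters, no two of which have trivial or
cyclotomic ratio. Under the usual Taylor--Wiles hypotheses, we prove that a
Serre weight is modular for $\rbar$ whenever these characters occur in its
unipotent homology, in any degree. There is no condition on the weight or on
the restriction of the characters to inertia.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Suppose that the mod $p$ Galois representation of an ordinary modular form
splits on a decomposition group at $p$. Serre predicted, and Gross \cite{Gro}
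proved in most cases, that it then also arises from a companion form, usually
of a different weight. This is the first instance of the weight part of Serre's
conjecture, which asks for the set $W(\rbar)$ of all Serre weights of an
automorphic mod $p$ representation $\rbar$.

For Hilbert modular forms, Gee \cite{Gee} treated regular weights by
constructing lifts of prescribed type, and the remaining weights were dealt
with in \cite{GK,GLS}. In dimension $n$ there are conjectures when $\rbar$ is
semisimple at $p$ (\cite{GHS,BGK}), and the upper bound on $W(\rbar)$ is proved
in \cite{BGK}. The lower bound is known when the restriction of $\rbar$ to
inertia is sufficiently generic (\cite{LLLM}; see also \cite{LL}), and for
$n=3$ there are the results of \cite{BLL}. Without genericity, the companion
forms theorem of \cite{GG} produces the ordinary weights of a locally split
$\rbar$. For $n>2$ these are in general only some of the predicted weights.

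In this paper we show that the ordinary weights are the degree zero case of a
criterion which holds in every homological degree. Let $F$ be a CM field in
which $p$ splits completely, and let $\rbar:G_F\to\GL_n(k)$ come from a
definite unitary group over $F^+$, as in section \ref{global}. A Serre weight
is an irreducible representation $\sigma=\otimes_{v|p}\sigma_v$ of
$\prod_{v|p}\GL_n(\F_p)$. Write $\rhobar_v$ for the local representation at
$v$, $\omega$ for the mod $p$ cyclotomic character, $N^-$ for the lower
triangular unipotent subgroup, and $\eta=(n-1,\dots,1,0)$.

\begin{thmn}
Suppose that $p\ge5$, that $\rbar$ is ordinarily automorphic, and that
$\rbar(G_{F(\zeta_p)})$ is adequate. Suppose that for each $v|p$ we have
$\rhobar_v=\chi_{v,1}\oplus\dots\oplus\chi_{v,n}$, with
$\chi_{v,i}\chi_{v,j}^{-1}\ne1,\omega$ for $i\ne j$, and write
$\chi_{v,i}|_{I_{\Qp}}=\omega^{\nu_{v,i}}$. Let $\sigma$ be any Serre weight.
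If for each $v$ the character $\nu_v-\eta$ of the diagonal torus of
$\GL_n(\F_p)$ occurs in
$$H_i(N^-(\Zp),\sigma_v)$$
for some $i$, then $\sigma\in W(\rbar)$.
\end{thmn}

The characters may be numbered in any order, and the tame level is unchanged.
The hypothesis on their ratios concerns characters of $G_{\Qp}$, so it does not
restrict $\nu_v$; for example, $\rhobar_v$ may be unramified. If two of the
characters agree on inertia then the alternating sum over $i$ of the
multiplicities of $\nu_v-\eta$ is zero, by Weyl antisymmetry, so it is
essential to work one degree at a time. As an illustration we determine exactly
when the Steinberg weight is modular (Corollary \ref{steinberg}).

The theorem falls short of the conjecture of \cite{BGK}. It concerns only sums
of characters of $G_{\Qp}$, and even for these we do not prove that every
predicted weight satisfies our criterion. The assumptions that $p\ge5$ and that
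$p$ splits completely are there so that we can use Pa\v{s}k\=unas' results
\cite{Pas} on $\GL_2(\Qp)$. Adequacy is needed for patching.

We do not compute any potentially crystalline deformation rings. Instead we
prove that a principal series is a \emph{direct summand} of a derived Hecke
eigenspace $\pi$. If $\sigma$ is not modular then it has no extensions with
$\pi$ in any degree, hence none with the principal series, and the latter
extensions are computed by unipotent homology. Hida theory gives a map from the
principal series to $\pi$. By second adjointness, it splits provided that it is
nonzero on the top derived ordinary part. We factor the map on this ordinary
part along a reduced expression for the longest Weyl element. Each factor comes
from $\GL_2(\Qp)$, and we identify it with the extension class of the union of
two transversal divisors in a Galois deformation space. The product of these
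classes is then computed with a Koszul complex.

The principal series in these Hecke eigenspaces were studied by Breuil and
Herzig \cite{BH}. That the eigenspace should decompose when $\rhobar_v$ splits
is part of the conjectures of \cite{BHHMS}, where such a decomposition is proved
for generic representations in dimension two. Unipotent cohomology of Serre
weights is used to study derived parabolic induction in \cite{KP}. The density
argument in Proposition \ref{patched} is taken from \cite{BD} and \cite{Pan}.

Section \ref{defs} collects the facts that we need about ordinary parts, and
isolates the relevant properties of a patched module. Section \ref{rankone}
treats a single simple reflection, and section \ref{general} proves the
splitting. In section \ref{global} we check that patched modules have the
required properties and deduce the theorem.

\section{Definitions}\label{defs}
\subsection{Notation}
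Fix $p\ge5$ and a sufficiently large finite extension $E/\Qp$, with ring of
integers $\cO$, uniformiser $\varpi$ and residue field $k$. We normalise class
field theory so that the cyclotomic character is $\varepsilon(x)=x|x|$, and we
give $\varepsilon$ Hodge--Tate weight $1$. Pontryagin duals are denoted by
$X^\vee$.

Let $G$ be a product of copies of $\GL_n(\Qp)$, indexed by a finite set of
symbols $v$, and let $K=\prod_v\GL_n(\Zp)$. Let $B=TN$ be the upper triangular
subgroup, $B^-=TN^-$ its opposite, $W$ the Weyl group, $w_0$ its longest
element, and $d=\dim N=\ell(w_0)$. For a finite-dimensional smooth
$k$-representation $V$ of $K$ we put
$H_i(N^-(\Zp),V)=H^i(N^-(\Zp),V^\vee)^\vee$. This is a representation of
$T(\Zp)$, and so of $T(\F_p)$ via the Teichm\"uller lift.

Fix $\rhobar_v=\oplus_{i=1}^n\chi_{v,i}$, with
$\chi_{v,i}:G_{\Qp}\to k^\times$ and
\begin{equation}\label{gen}
\chi_{v,i}\chi_{v,j}^{-1}\ne1,\omega\qquad(i\ne j).
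\end{equation}
We think of $w\in W$ as the ordering
$\chi_{v,w_v(1)},\dots,\chi_{v,w_v(n)}$ of these characters, and set
$$\delta_w=\otimes_v\otimes_i\chi_{v,w_v(i)}\omega^{i-n}:T\to k^\times.$$
The $\delta_w$ are pairwise distinct.

\subsection{Deformation rings}\label{rings}
By (\ref{gen}) and local duality, the universal lifting $k$-algebra of each
$\rhobar_v$ is a power series ring. Let $R$ be a power series ring in finitely
many variables over the completed tensor product of these algebras, and let
$\m$ be its maximal ideal.

A standard parabolic subgroup $P=MN_P$ and an ordering $w$ determine a
filtration of type $P$ on $(\rhobar_v)_v$, whose first block is a
subrepresentation. Let $I_{P,w}\subset R$ be the ideal of the locus over which
this filtration lifts. The lift is unique, because the characters are distinct.
The ring $R/I_{P,w}$ is regular, because all the groups
$H^2(G_{\Qp},\chi_{v,a}\chi_{v,b}^{-1})$ vanish. We write $I_w=I_{B,w}$.

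For $a\ne b$ the space $H^1(G_{\Qp},\chi_{v,a}\chi_{v,b}^{-1})$ is a line. A
coordinate on it gives an element $x_{v,a,b}\in\m/\m^2$, and these elements are
linearly independent. The subspace
$$V_{P,w}=I_{P,w}/\m I_{P,w}\subset\m/\m^2$$
has as a basis those $x_{v,a,b}$ for which $\chi_{v,a}$ lies in a later block
than $\chi_{v,b}$. In particular $V_w=V_{B,w}$ has dimension $d$.

By a \emph{smooth $R[G]$-module} we mean one in which each vector is fixed by
an open subgroup and killed by a power of $\m$. Let $A$ be the group of
$\Qp$-points of a product of $\dim R$ copies of the unramified norm one torus.
Identify $R$ with the completed group ring of the pro-$p$ part of $A$. Then a
smooth $R[G]$-module is a smooth $k$-representation of the reductive group
$G\times A$, and we call it admissible if it is so for this group. This lets us
apply the following results with coefficients in $R$.

\subsection{Derived ordinary parts}
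Write $\Ind_P$ for smooth induction from the parabolic \emph{opposite} to $P$.
It is exact and fully faithful on smooth representations. The following facts
hold for $G$, for its Levi subgroups, and for their products with $A$.

\begin{enumerate}
\item[(O1)] On derived categories of smooth $k$-representations, $\Ind_P$ has a
left adjoint $L_P$ and a right adjoint $\ROrd_P$, both transitive in $P$. For a
representation $X$, the complex $L_PX$ lies in degrees $\le0$, and
$H^0(L_PX)=X_{N_P^-}$ (\cite{Hey1}). For admissible $X$, the cohomology groups
of $\ROrd_PX$ are Emerton's admissible representations $H^i\Ord_P(X)$
(\cite{Eme,HMS}). They vanish for $i>0$ if $X$ is injective over $N_P(\Zp)$.

\item[(O2)] (Second adjointness, \cite[Appendix]{HMS}.) On complexes with
admissible cohomology there is a natural isomorphism
$L_P\cong\ROrd_{P^-}[\dim N_P]$, up to twist by a character. In particular
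$L_B\cong\tau\circ\ROrd_B[d]$, where $\tau$ is the exact autoequivalence given
by conjugating by $w_0$ and twisting by a character.

\item[(O3)] (The geometrical lemma of \cite{Hey2}, rewritten using (O2); compare
\cite{Hau}.) On bounded complexes with admissible cohomology, the functor
$\ROrd_P\circ\Ind_B$ has a finite functorial filtration with graded pieces
$$X\longmapsto\Ind^M_{B\cap M}(X^w)[-\ell(w)].$$
Here $w$ runs through the shortest representatives of $W/W_M$, and $X^w$ is $X$
with the action of $T$ conjugated and twisted by the dot action, so that
$(\delta_1)^w=\delta_w$.
\end{enumerate}

The centre $Z_M$ acts locally finitely on an admissible representation of
$M\times A$. Thus the complexes below split canonically according to the
generalised eigencharacters of $Z_M$. We use a subscript $w$ for the summand
belonging to $\delta_w|_{Z_M}$. When $M$ has semisimple rank at most one, this
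character determines $wW_M$. So if $X=X_1$, the $w$-part of
$\ROrd_P\Ind_BX$ is a single graded piece of (O3), functorially in $X$.

\subsection{The group $\GL_2(\Qp)$}\label{pas}
Let $\rhobar=\chi_1\oplus\chi_2$ satisfy (\ref{gen}). Put
$\theta_1=\chi_1\omega^{-1}\otimes\chi_2$,
$\theta_2=\chi_2\omega^{-1}\otimes\chi_1$ and $\pi_i=\Ind_B\theta_i$. We recall
the results of \cite[\S8]{Pas}, reduced modulo $\varpi$. The irreducible
representations $\pi_1,\pi_2$ form a block of the category of locally
admissible $k$-representations of $\GL_2(\Qp)$ with central character
$\omega^{-1}\det\rhobar$. Let $J_i$ and $J_{\theta_i}$ be injective envelopes of
$\pi_i$ and $\theta_i$ with this central character. There are exact sequences
\begin{equation}\label{inj}
0\to\Ind_BJ_{\theta_i}\to J_i\to J_{3-i}\to0.
\end{equation}
The centre of the block is the ring $R^{\mathrm{ps}}$ of deformations of the
pseudocharacter of $\rhobar$ with constant determinant. Each $\Hom(J_i,J_j)$ is
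free of rank one over it, generated by the identity or by the map in
(\ref{inj}). The composites $J_i\to J_{3-i}\to J_i$ are multiplication by a
generator $z$ of the reducibility ideal of $R^{\mathrm{ps}}$.

Thus $X\mapsto\cM_i(X)=\Hom(X,J_i)$ is an anti-equivalence from the block to the
category of pairs of compact $R^{\mathrm{ps}}$-modules with maps
$$c:\cM_1\to\cM_2,\qquad b:\cM_2\to\cM_1,\qquad bc=z,\quad cb=z.$$

Let $\rho$ be a lift of $\rhobar$ to a quotient of $R$, and let $X$ be a locally
admissible representation of $\GL_2(\Qp)$ over this quotient, with central
character $\omega^{-1}\det\rho$. As $p$ is odd, there is a unique residually
trivial character by which we can twist $\rho$ to make its determinant
constant. We say that $X$ \emph{belongs to $\rho$} if, after twisting both by
this character, $X$ lies in the block above and $R^{\mathrm{ps}}$ acts on it
through the map classifying $\operatorname{tr}\rho$.

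\subsection{Arithmetic modules}
\begin{defn}\label{arith}
An admissible smooth $R[G]$-module $\Pi$ is \emph{arithmetic} if it is injective
as a smooth $k$-representation of $K$ and the following hold.
\begin{enumerate}
\item Let $P=MN_P$ be standard, with $M$ of semisimple rank at most one. Then
$\Ord_P\Pi=\oplus_{w\in W/W_M}\Pi_{P,w}$, and $I_{P,w}$ kills $\Pi_{P,w}$.
Moreover $Z_M$ acts on $\Pi_{P,w}$ through the lift of $\delta_w|_{Z_M}$ given
by the determinants of the graded pieces of the universal filtration, twisted
by the same powers of $\omega$.
\item If $M$ has a factor $\GL_2(\Qp)$, in positions $i,i+1$, then as a
representation of this factor $\Pi_{P,w}$ belongs to the twist by
$\omega^{i+1-n}$ of the two-dimensional graded piece.
\item Put $\Omega_w=\Pi_{B,w}$. Then $\Omega_w^\vee$ is finite free over
$R/I_w$, and some $\Omega_w$ is nonzero.
\end{enumerate}
\end{defn}

In the next two sections $\Pi$ is an arithmetic module. By (O1) we have
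$\ROrd_P\Pi=\Ord_P\Pi$ for every $P$.

\section{Local analysis - the rank one case}\label{rankone}
\subsection{Ordinary parts in a block}
We keep the notation of section \ref{pas}.

\begin{lemma}\label{ordblock}
Let $X$ lie in the block, and let $Y_i$ be the $\theta_i$-part of $\Ord_BX$.
Then $\Ind_BY_i$ is the largest subrepresentation of $X$ with no constituent
$\pi_{3-i}$, and there is a natural isomorphism
$Y_2^\vee\cong\cM_2/c\cM_1$. If $X_{N^-}=0$, then $b$ and $c$ are injective.
\end{lemma}
\begin{proof}
Let $X_i$ be the largest such subrepresentation. It embeds in a sum of copies
of $J_i$. Since $J_{3-i}$ has socle $\pi_{3-i}$, the sequence (\ref{inj}) shows
that it lands in a sum of copies of $\Ind_BJ_{\theta_i}$. The same applies to
the cokernel of this last embedding. Since $\Ind_B$ is exact and fully
faithful, it follows that $X_i$ is induced. By adjunction it is $\Ind_BY_i$.

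Under the anti-equivalence, $X_2$ corresponds to the largest quotient of
$(\cM_1,\cM_2)$ with first component zero, which is $(0,\cM_2/c\cM_1)$. Hence
$$\cM_2/c\cM_1=\Hom(\Ind_BY_2,J_2)=\Hom_T(Y_2,J_{\theta_2})=Y_2^\vee.$$
Finally, by (\ref{inj}) the kernels of $c$ and $b$ are the groups
$\Hom(X,\Ind_BJ_{\theta_i})=\Hom_T(X_{N^-},J_{\theta_i})$.
\end{proof}

\subsection{The class of a simple reflection}
Let $s$ be a simple reflection, let $P=MN_P$ be the corresponding parabolic,
and let $w\in W$. Put $J=I_{P,w}$ and $S=R/J$. By section \ref{rings} we may
write
$$I_w=(J,x),\qquad I_{ws}=(J,y),$$
where $x,y\in R$ lift the two elements $x_{v,a,b}$, $x_{v,b,a}$ attached to the
characters which $s$ interchanges. They form part of a regular system of
parameters of $S$. Choose a basis of the two-dimensional graded piece over $S$
which diagonalises an element with distinct residual eigenvalues. Its
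off-diagonal entries then generate $(x)$ and $(y)$, so the reducibility ideal of
its trace is $(xy)$.

Write $X=\Pi_{P,w}$. By transitivity,
$\ROrd_{B\cap M}X=\Omega_w\oplus\Omega_{ws}$. Apply $\ROrd_{B\cap M}$ to the
counit $\Ind^M_{B\cap M}\Omega_w\to X$ and take the $ws$-part. By (O3), after
forgetting the action of $T$ this gives a morphism
$$e_{w,s}:\Omega_w[-1]\to\Omega_{ws}$$
in the derived category of smooth $R$-modules.

\begin{prop}\label{class}
The modules $\Omega_w^\vee$ and $\Omega_{ws}^\vee$ have the same rank $m$. In
suitable bases, $e_{w,s}$ is dual to the class of the direct sum of $m$ copies
of
\begin{equation}\label{node}
0\to S/x\xrightarrow{\ y\ }S/xy\to S/y\to0.
\end{equation}
\end{prop}
\begin{proof}
The torus factor of $M$ acts on $X$ through $S$. Twisting by an
$S^\times$-valued character commutes with induction and ordinary parts, and does
not change the underlying $S$-modules. So we may twist and regard $X$ as an
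object of the block of section \ref{pas}, with $Y_1=\Omega_w$ and
$Y_2=\Omega_{ws}$. Let $(\cM_1,\cM_2,b,c)$ be the corresponding pair of
$S$-modules. By Definition \ref{arith}(2), $z$ acts as a unit multiple of $xy$.

The representation $X[\m]$ is admissible for $\GL_2(\Qp)$, so its socle has
finite length. It is killed by the maximal ideal of $R^{\mathrm{ps}}$, so it has
finite length itself. By Nakayama's lemma, the $\cM_i$ are finitely generated
over $S$. Since $H^1\Ord_{B\cap M}(X)=0$, (O2) shows that the Jacquet module of
$X$ vanishes. By Lemma \ref{ordblock}, $b$ and $c$ are injective, and therefore
so is $xy$ on $\cM_2$.

The same lemma gives an exact sequence
$$0\to\Ind^M_{B\cap M}\Omega_w\to X\to X'\to0,$$
in which $X'$ corresponds to the pair $(b\cM_2,\cM_2)$. Taking $ws$-parts of
derived ordinary parts, we see that $\pm e_{w,s}$ is the class of
$$0\to\Omega_{ws}\to(\Ord_{B\cap M}X')_{ws}\to\Omega_w\to0.$$
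By Lemma \ref{ordblock} applied to $X'$, the dual of the middle term is
$\cM_2/cb\cM_2$. So the dual sequence is
\begin{equation}\label{dual}
0\to\Omega_w^\vee\to\cM_2/xy\cM_2\to\Omega_{ws}^\vee\to0.
\end{equation}
The outer terms are free over $S/x$ and $S/y$, so the middle term has depth at
least $\dim S-1$. As $xy$ is injective on $\cM_2$, the module $\cM_2$ has depth
at least $\dim S$. Since $S$ is regular, $\cM_2$ is free, of rank $m$ say.

The submodule $\Omega_w^\vee$ of $(S/xy)^m$ is killed by $x$, so it lies in
$y(S/xy)^m$. The quotient by it is killed by $y$, so it contains $y(S/xy)^m$.
Thus (\ref{dual}) is the sum of $m$ copies of (\ref{node}).
\end{proof}

Since the simple reflections generate $W$, it follows from Definition
\ref{arith}(3) that every $\Omega_w$ is nonzero.

\section{Local analysis - the general case}\label{general}
\subsection{The top ordinary part}
Apply $\ROrd_B$ to the counit $\Ind_B\Omega_1\to\Pi$. By (O3), the $w$-part of
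the result is a morphism
$$c_w:(\Omega_1)^w[-\ell(w)]\to\Omega_w,$$
and $c_1$ is an isomorphism. The underlying $R$-module of $(\Omega_1)^w$ is
$\Omega_1$.

\begin{lemma}\label{product}
Suppose that $\ell(ws)=\ell(w)+1$. In the derived category of smooth
$R$-modules we have $c_{ws}=e_{w,s}\circ c_w[-1]$, up to an automorphism of
$\Omega_1$.
\end{lemma}
\begin{proof}
Let $P=MN_P$ correspond to $s$. Apply $\ROrd_P$ to the counit and take the
$w$-part. As $w$ is the shorter element of $\{w,ws\}$, (O3) gives a morphism
$$f:\Ind^M_{B\cap M}\bigl((\Omega_1)^w\bigr)[-\ell(w)]\to\Pi_{P,w}.$$
By transitivity, $c_w$ and $c_{ws}$ are the two components of
$\ROrd_{B\cap M}(f)$, up to the identification of their sources. The unit of
adjunction identifies $(\Omega_1)^w[-\ell(w)]$ with the source of the first
component, so $f$ is adjoint to $c_w$. In other words, $f$ is the composite of
$\Ind^M_{B\cap M}(c_w)$ with the counit
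$\Ind^M_{B\cap M}\Omega_w\to\Pi_{P,w}$.

Now apply $\ROrd_{B\cap M}$ to this factorisation and take $ws$-parts. By the
functoriality in (O3), the first factor becomes $c_w[-1]$. By definition, the
second becomes $e_{w,s}$.
\end{proof}

\begin{prop}\label{top}
The map $\Omega_1[\m]\to\Ext^d_R(k,\Omega_{w_0})$ induced by $c_{w_0}$ is an
isomorphism.
\end{prop}
\begin{proof}
We prove that the dual map
$\Tor^R_d(\Omega_{w_0}^\vee,k)\to\Tor^R_0(\Omega_1^\vee,k)$ is an isomorphism.
The Koszul resolution gives
$$\Tor^R_i(\Omega_w^\vee,k)=(\Omega_w^\vee/\m)\otimes_k\wedge^iV_w.$$

The sequence (\ref{node}) is the derived tensor product over $R$ of $R/J$ with
$$0\to R/x\xrightarrow{\ y\ }R/xy\to R/y\to0.$$
The first map here is zero modulo $\m$, so the connecting map
$\Tor_1^R(R/y,k)\to\Tor_0^R(R/x,k)$ is an isomorphism. By Proposition
\ref{class} and the K\"unneth formula, $e_{w,s}$ therefore induces on Tor groups
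the tensor product of an isomorphism
$\Omega_{ws}^\vee/\m\to\Omega_w^\vee/\m$ with the map
$$\wedge^iV_{ws}\to\wedge^{i-1}V_w,\qquad\alpha+y\wedge\beta\mapsto\pm\beta
\qquad(\alpha,\beta\in\wedge^\bullet V_{P,w}).$$

Choose a reduced expression $w_0=s_1\cdots s_d$. Let $y_j\in\m/\m^2$ be the
element $y$ for the step from $s_1\cdots s_{j-1}$ to $s_1\cdots s_j$. Each pair
of characters at a given $v$ is interchanged at exactly one step. Hence
$y_1,\dots,y_d$ is a basis of $V_{w_0}$, and at the $j$th step the elements
$y_1,\dots,y_{j-1}$ lie in $V_{P,w}$. So this step takes
$y_j\wedge\dots\wedge y_1$ to $\pm y_{j-1}\wedge\dots\wedge y_1$. The result
now follows from Lemma \ref{product}.
\end{proof}

\subsection{The splitting}
Put
$$\pi=\RHom_R(k,\Pi)=R\Gamma(A,\Pi).$$
This is a bounded complex of smooth representations of $G$ with admissible
cohomology.

\begin{thm}\label{summand}
The principal series $\Ind_B\delta_1$ is a direct summand of $\pi$ in the
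derived category of smooth $k$-representations of $G$.
\end{thm}
\begin{proof}
Choose a line in $\Omega_1[\m]$. By Definition \ref{arith}(1), $T$ acts on it
by $\delta_1$. The composite $\Ind_B\delta_1\to\Ind_B\Omega_1\to\Pi$ has source
with trivial action of $A$, so it defines a morphism
$\iota:\Ind_B\delta_1\to\pi$.

The functors $R\Gamma(A,-)$ and $\ROrd_B$ commute, because their left adjoints
do. Thus
$$\ROrd_B\pi=\bigoplus_{w\in W}\RHom_R(k,\Omega_w).$$
Each $\Omega_w^\vee$ has projective dimension $d$, so this complex lies in
degrees $\le d$. As $T$ acts on $\Omega_w$ through $R$, it acts on
$\Ext^d_R(k,\Omega_w)$ by the character $\delta_w$. By Proposition \ref{top},
the map $H^d\ROrd_B(\iota)$ is nonzero.

By (O2), it follows that $L_B\pi$ lies in degrees $\le0$, that $H^0(L_B\pi)$ is
a semisimple representation of $T$, and that
$$H^0L_B(\iota):\delta_1=(\Ind_B\delta_1)_{N^-}\to H^0(L_B\pi)$$
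is nonzero. Choose a retraction of this map. The composite
$L_B\pi\to H^0(L_B\pi)\to\delta_1$ is adjoint to a morphism
$r:\pi\to\Ind_B\delta_1$. By construction $r\circ\iota$ is adjoint to the counit
$L_B\Ind_B\delta_1\to\delta_1$, so it is the identity.
\end{proof}

\begin{cor}\label{localcrit}
Let $V$ be a finite-dimensional smooth $k$-representation of $K$. If
$\delta_1|_{T(\F_p)}$ occurs in $H_i(N^-(\Zp),V)$ for some $i$, then
$\Hom_K(V,\Pi)\ne0$.
\end{cor}
\begin{proof}
Take the least such $i$. By the Iwasawa decomposition and Shapiro's lemma,
$$\Ext^j_K(V,\Ind_B\delta_1)=H^j(B^-(\Zp),V^\vee\otimes\delta_1).$$
These groups are the abutment of the Hochschild--Serre spectral sequence
$$E_2^{a,b}=H^a\bigl(T(\Zp),H^b(N^-(\Zp),V^\vee)\otimes\delta_1\bigr).$$
The group $T(\Zp)$ is the product of $T(\F_p)$, of order prime to $p$, and a
pro-$p$ group. So the rows $b<i$ vanish and $E_2^{0,i}\ne0$. Hence
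$\Ext^i_K(V,\Ind_B\delta_1)\ne0$.

By Theorem \ref{summand}, this group is a direct summand of
$H^i\RHom_K(V,\pi)$. Since $\Pi$ is injective over $K$, we have
$$\RHom_K(V,\pi)=\RHom_R\bigl(k,\Hom_K(V,\Pi)\bigr),$$
and the result follows.
\end{proof}

\section{Global results}\label{global}
\subsection{Patched modules}
Let $F$ be a CM field in which $p$ splits completely, with $F/F^+$ unramified
at all finite places. Let $\mathbb{G}/F^+$ be a unitary group in $n$ variables
for $F/F^+$ which is compact at infinity and quasi-split at all finite places.
Choose a place $\tilde v$ of $F$ above each place $v|p$ of $F^+$. This
identifies $\mathbb{G}(F^+\otimes\Qp)$ with $G$. Let $U^p=\prod U_u$ be a
sufficiently small tame level, hyperspecial at the inert places. Let $S(U^p,k)$
be the space of locally constant $k$-valued functions on
$\mathbb{G}(F^+)\backslash\mathbb{G}(\mathbb{A}^\infty_{F^+})/U^p$.

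We normalise Galois representations as follows. If an eigenspace of $p$-adic
forms contains the algebraic representation $V_\lambda$ of $K$, then its
Hodge--Tate weights are $\lambda+\eta$. If moreover it contains an ordinary
vector with $T$-character $\otimes\delta_{v,i}$, then at $\tilde v$ the Galois
representation is upper triangular with diagonal characters
$\delta_{v,i}\varepsilon^{n-i}$.

Let $\rbar:G_F\to\GL_n(k)$ be attached to a maximal ideal of the Hecke algebra,
write $S(U^p,k)_{\rbar}$ for the localisation, and put
$\rhobar_v=\rbar|_{G_{F_{\tilde v}}}$. We define
$$W(\rbar)=\{\sigma:\Hom_K(\sigma,S(U^p,k)_{\rbar})\ne0\}.$$
We say that $\rbar$ is \emph{ordinarily automorphic} if
$\Ord_BS(U^p,k)_{\rbar}\ne0$. From now on we assume this, that
$\rbar(G_{F(\zeta_p)})$ is adequate, and that each $\rhobar_v$ is a sum of
characters satisfying (\ref{gen}).

We use the patching construction of \cite[\S\S2, 4]{CEGGPS}, carried out at all
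places above $p$ as in \cite[\S3]{BHS}. It provides a power series ring
$S_\infty$ over $\cO$, an $S_\infty$-algebra
$R_\infty=R_p\widehat\otimes_\cO R'$, and a compact $R_\infty[G]$-module
$M_\infty$. Here $R_p$ is the completed tensor product of the universal lifting
rings of the $\rhobar_v$, and $R'$ is a reduced, flat, complete local noetherian
$\cO$-algebra. Write $\Pi_\infty=\Hom^{\mathrm{cts}}_\cO(M_\infty,E)$ and
$\Pi=(M_\infty/\varpi)^\vee$. These have the following properties.

\begin{enumerate}
\item[(P1)] $M_\infty$ is finite projective over $S_\infty[[K]]$, and
$\dim R_\infty=\dim S_\infty+\dim T+d$.
\item[(P2)] $S(U^p,k)_{\rbar}$ is the subspace of $\Pi$ killed by the maximal
ideal of $S_\infty$.
\item[(P3)] For dominant $\lambda$, the ring $R_p$ acts on
$\Hom_K(V_\lambda,\Pi_\infty)$ through the crystalline lifting ring of weight
$\lambda+\eta$. The spherical Hecke operators act through the corresponding
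coefficients of the characteristic polynomial of crystalline Frobenius. The
dual of this space is maximal Cohen--Macaulay over the resulting reduced
quotient of $R_\infty[1/p]$.
\end{enumerate}

Choose a Noether normalisation $k[[t_1,\dots,t_h]]\subset R'/\varpi$, and put
$R=(R_p/\varpi)[[t_1,\dots,t_h]]$. Then $R_\infty/\varpi$ is finite over $R$, of
the same dimension.

\begin{prop}\label{patched}
The $R[G]$-module $\Pi$ is arithmetic.
\end{prop}
\begin{proof}
By (P1), $\Pi$ is admissible and is injective over $K$. Let $P=MN_P$ be as in
Definition \ref{arith}(1). We use two standard facts from Hida theory (see
\cite[\S4]{BD} and \cite[\S2]{Ger}). First, the dual of the unit ball of
$\Ord_P\Pi_\infty$ is finite projective over $S_\infty[[M(\Zp)]]$. Second, let
$\lambda$ be dominant, and strictly dominant on the roots outside $M$, and let
$V^M_\lambda$ be the algebraic representation of $M$ of highest weight
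$\lambda$. Then $\Hom_{M(\Zp)}(V^M_\lambda,\Ord_P\Pi_\infty)$ is the
$P$-ordinary direct summand of $\Hom_K(V_\lambda,\Pi_\infty)$.

The matrix coefficients of these $V^M_\lambda$ span a dense subspace of the
continuous functions on $M(\Zp)$. Indeed, polynomial functions are dense, and we
may twist by arbitrarily dominant algebraic characters of $M$ which are
$p$-adically close to $1$. By the first fact, the $V^M_\lambda$-isotypic vectors
span a dense subspace of $\Ord_P\Pi_\infty$. By the second fact and (P3), the
dual of each multiplicity space is torsion-free over a reduced Jacobson ring.
So we may further restrict to eigenvectors for $R_\infty$, over finite
extensions of $E$, and still span a dense subspace.

At such an eigenvector the local Galois representations are crystalline. Their
Newton and Hodge polygons meet at the breaks given by $P$. By weak
admissibility they have filtrations of type $P$ with crystalline graded pieces,
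and $Z_M$ acts through the twisted determinants of these pieces. The reduction
of this filtration is given by some $w\in W/W_M$, which is determined by the
residual character of $Z_M$. By density, this proves Definition
\ref{arith}(1), already for the unit ball of $\Ord_P\Pi_\infty$.

Suppose that $M$ has a factor $\GL_2(\Qp)$. Twist the $w$-part of this unit ball
so that the central character of the factor is constant. Its reductions modulo
powers of $\varpi$ are then locally admissible for $\GL_2(\Qp)$, so they
decompose into blocks, and the centre of each block acts (\cite{Pas}). An
eigenvector as above generates a locally algebraic representation with the
weight and Satake parameters of its two-dimensional crystalline graded piece.
By the compatibility of the $p$-adic and classical correspondences for
$\GL_2(\Qp)$, an admissible unitary completion of this representation lies in
the block of the reduction of that piece, and the centre acts on it through the
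trace of that piece (with the twists as in Definition \ref{arith}; see
\cite[\S3.5]{Pan}). By density, we obtain Definition \ref{arith}(2).

Finally, let $T_1$ be the pro-$p$ part of $T(\Zp)$. The module $\Omega_w^\vee$
is finite free over $(S_\infty/\varpi)[[T_1]]$. This ring acts through a local
homomorphism to $R_\infty/(\varpi,I_w)$, which is finite over $R/I_w$. So
$\Omega_w^\vee$ is finite over $R/I_w$, of depth at least
$$\dim S_\infty-1+\dim T=\dim R-d=\dim R/I_w.$$
As $R/I_w$ is regular, $\Omega_w^\vee$ is free. Some $\Omega_w$ is nonzero by
(P2), since $\rbar$ is ordinarily automorphic.
\end{proof}

\subsection{Weights}
We can now prove the theorem of the introduction. Write
$\chi_{v,i}|_{I_{\Qp}}=\omega^{\nu_{v,i}}$.

\begin{thm}\label{main}
Let $\sigma=\otimes_v\sigma_v$ be a Serre weight. Suppose that for each $v$ the
character $\nu_v-\eta$ occurs in $H_i(N^-(\Zp),\sigma_v)$ for some $i$. Then
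$\sigma\in W(\rbar)$.
\end{thm}
\begin{proof}
By the K\"unneth formula, $\delta_1|_{T(\F_p)}$ occurs in the homology of
$\sigma$. By Proposition \ref{patched} and Corollary \ref{localcrit}, the module
$\Hom_K(\sigma,\Pi)$ is nonzero. Each of its elements is killed by a power of
the maximal ideal of $S_\infty$, so some nonzero element is killed by that
ideal. Now apply (P2).
\end{proof}

We end with the most singular weight, for which the criterion is sharp. Let
$\St$ be the Steinberg representation of $\GL_n(\F_p)$. For $\xi\in\Z^n$, write
$\xi\preceq\eta$ if the decreasing rearrangement of $\xi$ is at most $\eta$ in
the dominance order.

\begin{cor}\label{steinberg}
Suppose in addition that $p\ge n$. Then $\otimes_v\St\in W(\rbar)$ if and only
if for each $v$ we have $\nu_v\equiv\xi_v\pmod{p-1}$ for some
$\xi_v\preceq\eta$.
\end{cor}
\begin{proof}
As a representation of $B^-(\F_p)$, $\St$ is induced from the trivial character
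of the diagonal torus. Let $N_1^-$ be the kernel of $N^-(\Zp)\to N^-(\F_p)$,
which is a uniform pro-$p$ group. By Shapiro's lemma and Lazard's theorem,
$$H_i(N^-(\Zp),\St)=H_i(N_1^-,k)=\wedge^i(\operatorname{Lie}N^-\otimes k).$$
So Theorem \ref{main} applies when each $\nu_v$ is congruent to $\eta$ minus a
sum of distinct positive roots. These vectors are the score vectors of
tournaments on $n$ players. By Landau's theorem \cite{Lan} they are exactly the
$\xi\preceq\eta$.

Conversely, $\St$ is the reduction of a lattice in $V_{(p-1)\eta}$. So if
$\otimes_v\St$ is modular, each $\rhobar_v$ has a crystalline lift with
Hodge--Tate weights $p\eta$. Every dominant weight strongly linked to $p\eta$
has the form $p\xi$ with $\xi\preceq\eta$. The main theorem of \cite{BGK}
therefore gives such a $\xi$, and a permutation of $\{1,\dots,n\}$, with the
following property. Each cycle $(i_0,\dots,i_{m-1})$ of the permutation
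contributes to $\rhobar_v|_{I_{\Qp}}$ the $m$ Frobenius conjugates of
$\omega_m^{\sum_jp^j\xi_{i_j}}$, where $\omega_m$ is a fundamental character of
niveau $m$. The entries of $\xi$ lie in $[0,p-1]$, so this character is a power
of $\omega$ only if $\xi$ is constant on the cycle. Hence
$\rhobar_v|_{I_{\Qp}}=\oplus_i\omega^{\xi_i}$, as required.
\end{proof}

\end{document}
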